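\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{exe}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\En}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}

\title{Isoperimetric upper bounds for Steklov eigenvalues in arbitrary Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Cayley graphs in which large subsets have small Steklov eigenvalues. In an infinite Cayley graph, or any infinite vertex-transitive graph, $\sigma_1(\Omega)$ tends to zero as $|\Omega|$ tends to infinity if and only if the graph contains no expanders. In that case every eigenvalue $\sigma_k(\Omega)$ tends to zero as the boundary grows. This covers all amenable, linear and hyperbolic groups. We bound the rate of decay in terms of the spectral gaps of finite subgraphs, and the bound for $\sigma_1$ is optimal for every non-amenable group and for the lamplighter group. For amenable graphs of degree $d$ we prove the sharp inequality $\sigma_1(\Omega)\le 2(1-\frac1d)|\partial\Omega|/|\Omega|$. We also obtain the same dichotomy for domains in Riemannian coverings of closed manifolds. The proofs use harmonic maps into Hilbert space in place of a growth condition.
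\end{abstract}

\section{Introduction}

The Steklov eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\dots$ of a bounded domain in a Riemannian manifold are the numbers $\sigma$ for which a non-zero harmonic function satisfies $\partial u/\partial n=\sigma u$ on the boundary. In Euclidean space, a large domain has small eigenvalues, whatever its shape. Brock \cite{Br} proved a sharp form of this for $\sigma_1$, and Colbois, El Soufi and Girouard \cite{CEG} treated all eigenvalues. We refer to \cite{CGGS} for a survey.

The same question has been studied for the discrete Steklov problem of \cite{HHW,HM}. Han and Hua \cite{HH} showed that $\sigma_1(\Omega)\le C|\Omega|^{-1/D}$ for finite subsets of $\Z^D$. Perrin \cite{Pe} proved this in every Cayley graph with polynomial growth of order $D\geq2$, and Tschanz \cite{T1} bounded the higher eigenvalues in that setting. Perrin's argument covers a ball by a bounded number of balls of a fixed fraction of its radius, which requires polynomial growth. Tschanz \cite{T2} asked what happens in host graphs that grow faster. The available answers rely on planarity or a related restriction. They concern trees \cite{HeH}, triangle tilings of the hyperbolic plane \cite{T2}, planar graphs \cite{LZ}, and graphs of bounded genus or with an excluded minor \cite{ZZ,KS}. To our knowledge, it was not known whether $\sigma_1(\Omega)\to0$ in solvable groups, for instance.

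In this article we treat all finitely generated groups. Throughout, the host graph $\Gamma=(V,E)$ is \emph{transitive}, by which we mean simple, infinite, connected, vertex-transitive and of finite degree $d$. Cayley graphs of infinite finitely generated groups are the main examples. We follow the conventions of \cite{Pe}.

\begin{definition}
A graph with boundary included in $\Gamma$ is a pair $(\Gamma',B)$, where $\Gamma'=(V',E')$ is a finite connected subgraph of $\Gamma$ and $B\subset V'$ is a non-empty set, no two vertices of which are adjacent in $\Gamma'$. Write $\triangle v(x)=\sum_{y\sim x}(v(x)-v(y))$ for the Laplacian of a graph. The Steklov eigenvalues $0=\sigma_0\le\dots\le\sigma_{|B|-1}$ of $(\Gamma',B)$ are the numbers $\sigma$ for which
\[
\triangle v=0\ \text{ on } V'\setminus B,\qquad \triangle v=\sigma v\ \text{ on } B
\]
has a non-zero solution on $\Gamma'$.
\end{definition}

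\begin{definition}
For a finite set $\Omega\subset V$, let $\partial\Omega$ be the set of edges with exactly one endpoint in $\Omega$. Let $\delta\Omega$ be the set of vertices outside $\Omega$ with a neighbour in $\Omega$, and let $\bar\Omega=\Omega\cup\delta\Omega$. If $\Omega$ is non-empty and connected, $\sigma_k(\Omega)$ is the $k$-th eigenvalue of the graph with boundary that has vertex set $\bar\Omega$, boundary $\delta\Omega$, and as edges all those meeting $\Omega$.
\end{definition}

Every vertex of $\Gamma$ lies on a bi-infinite geodesic, so $|\delta\Omega|\ge2$ and $\sigma_1(\Omega)$ is defined. The graph $\Gamma$ is \emph{amenable} if $\inf|\partial\Omega|/|\Omega|=0$.

\begin{definition}
For a finite graph $H$, let $\lambda_1(H)$ be the second smallest eigenvalue of its Laplacian. For $t\geq0$ we put
\[
\lambda_\Gamma(t)=\sup\{\lambda_1(H): H\text{ a finite subgraph of }\Gamma,\ |H|\ge\max(t,2)\},
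\]
where $|H|$ is the number of vertices. We say that $\Gamma$ contains expanders if the non-increasing function $\lambda_\Gamma$ does not tend to zero.
\end{definition}

Our main result is the following dichotomy.

\begin{theorem}\label{thm1}
For a transitive graph $\Gamma$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Gamma$ does not contain expanders.
\item[(b)] $\sigma_1(\Omega_j)\to0$ for every sequence of finite connected sets with $|\Omega_j|\to\infty$.
\item[(c)] For every $k$, $\sigma_k(\Omega_j)\to0$ for every sequence of finite connected sets with $|\delta\Omega_j|\to\infty$.
\end{enumerate}
\end{theorem}

Condition (a) holds for amenable groups (Lemma \ref{kroger}). It also holds for groups that embed coarsely in Hilbert space, such as linear groups \cite{GHW} and hyperbolic groups. It fails for the groups constructed by Osajda \cite{Os}. It is invariant under quasi-isometry and passes to finitely generated subgroups \cite{Hu,HMT1}, so the same is true of (b) and (c). Transitivity cannot be dropped: Han and Hua \cite{HH} give a planar graph of bounded degree, which therefore satisfies (a), in which (b) fails.

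Theorem \ref{thm1} follows from two quantitative statements.

\begin{theorem}\label{thm2}
Let $\Gamma$ be transitive. There exists $C=C(\Gamma)$ with the following properties.
\begin{enumerate}
\item[(i)] For every graph with boundary $(\Gamma'=(V',E'),B)$ included in $\Gamma$ and every $1\le k<|B|$,
\[
\sigma_k(\Gamma',B)\le\frac{Ck}{|B|}\int_{|B|/(Ck)}^{|V'|}\lambda_\Gamma(t)\,dt .
\]
\item[(ii)] For every finite connected $\Omega\subset V$ with $b=|\delta\Omega|$, every $1\le k<b$ and every $r\ge1$,
\[
\sigma_k(\Omega)\le Ck\left(\frac1r+\frac1b\int_{b/(Ck)}^{rb}\lambda_\Gamma(t)\,dt\right).
\]
Moreover, $\sigma_k(\Omega)\le Ck\,\lambda_\Gamma\big(\frac b{Ck}\big)^{1/2}$.
\item[(iii)] If $\Gamma$ is non-amenable, then $\sigma_k(\Omega)\le Ck\,\lambda_\Gamma\big(\frac b{Ck}\big)$ for $\Omega$, $b$ and $k$ as in (ii).
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm3}
Let $\Gamma$ be transitive and amenable, of degree $d$. Every finite connected $\Omega\subset V$ satisfies
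\[
\sigma_1(\Omega)\le 2\Big(1-\frac1d\Big)\frac{|\partial\Omega|}{|\Omega|}.
\]
For each $d\ge2$, the constant is optimal among amenable Cayley graphs of degree $d$.
\end{theorem}

To express the rate of decay in terms of the volume, we put
\[
s_\Gamma(n)=\sup\{\sigma_1(\Omega):\Omega\subset V\text{ finite and connected},\ |\Omega|\ge n\}.
\]

\begin{cor}\label{cor1}
Let $\Gamma$ be transitive. There exists $C=C(\Gamma)$ such that, for all $n\ge1$,
\[
\frac{\lambda_\Gamma(n)}{4d}\le s_\Gamma(n)\le C\left(\frac1n\int_0^n\lambda_\Gamma(t)\,dt\right)^{1/2}.
\]
If $\Gamma$ is non-amenable, then also $s_\Gamma(n)\le C\lambda_\Gamma(n/C)$.
\end{cor}

This determines $s_\Gamma$, up to constants, for every non-amenable group. The function $\lambda_\Gamma$ is closely related to the $L^2$-Poincar\'e profile, which Hume, Mackay and Tessera have computed for many groups \cite{HMT1,HMT2}. Their computations give the following rates. Here $\asymp$ means that the ratio is bounded above and below for $n\ge2$.

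\begin{cor}\label{cor2}
Let $\Gamma$ be a Cayley graph of a group $G$.
\begin{enumerate}
\item[(i)] Suppose that $G$ is polycyclic of exponential growth, a Baumslag--Solitar group $BS(1,q)$ with $q\ge2$, or the lamplighter group $(\Z/2)\wr\Z$. Then
\[
s_\Gamma(n)\le\frac C{\log n},\qquad \sigma_k(\Omega)\le\frac{Ck}{\log(2+|\delta\Omega|/k)} .
\]
For the Cayley graph of the lamplighter group in Example \ref{lamp}, $s_\Gamma(n)\asymp1/\log n$.
\item[(ii)] If $G$ is a cocompact lattice in a connected semisimple Lie group with finite centre and real rank at least two, then $s_\Gamma(n)\asymp1/\log^2n$.
\item[(iii)] Suppose that $G$ is a cocompact lattice in the isometry group of the hyperbolic space $\mathbb H^m_{\mathbb K}$, $m\geq 2$, and let $Q=(m+1)\dim_\R\mathbb K-2$. Then $s_\Gamma(n)\asymp1/n$ if $Q=1$, $s_\Gamma(n)\asymp(\log n)/n$ if $Q=2$, and $s_\Gamma(n)\asymp n^{-2/Q}$ if $Q>2$.
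\end{enumerate}
\end{cor}

For the lamplighter group $\lambda_\Gamma(n)\asymp1/\log^2n$, so the square root in Corollary \ref{cor1} cannot be removed. We do not determine the exact order of $s_\Gamma$ for every amenable group, and we do not claim that the dependence on $k$ is optimal.

Finally, the method applies to the classical Steklov problem.

\begin{theorem}\label{thm4}
Let $M$ be a connected normal Riemannian covering of a closed manifold of dimension at least two. Suppose that the deck group $G$ is infinite and not virtually cyclic.
\begin{enumerate}
\item[(i)] If the Cayley graphs of $G$ do not contain expanders, then $\sigma_k(\Omega_j)\to0$ for every $k$ and every sequence of bounded Lipschitz domains $\Omega_j\subset M$ whose volume tends to infinity.
\item[(ii)] Otherwise, there is such a sequence with $\inf_j\sigma_1(\Omega_j)>0$.
\end{enumerate}
\end{theorem}

The main difficulty comes from amenability. A bound on the spectral gaps of subgraphs yields a bound on $\sigma_k(\Omega)$ with the extra factor $|\Omega|/|\delta\Omega|$, and this factor is unbounded in an amenable graph. We overcome this with the harmonic maps into Hilbert space of Mok \cite{Mo}, Korevaar and Schoen \cite{KoS}, and Lee and Peres \cite{LP}. Measured through such a map, a finite set has at most linear volume growth, with slope proportional to the size of its boundary (Lemma \ref{linear}). This is an analogue of the monotonicity formula for minimal submanifolds, and it replaces the control of the growth function in \cite{Pe}.

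Several other ingredients are classical. The computation behind Theorem \ref{thm3} is the one made with Euclidean coordinates in inequalities of Reilly type \cite{Re,XW}. Lemma \ref{kroger} is an averaging argument in the manner of Kr\"oger \cite{Kr}. Lemma \ref{peel} uses the truncation method of Maz'ya \cite{Ma}. The idea of bounding higher eigenvalues by decomposing a measure goes back to Korevaar \cite{Ko}, and Theorem \ref{thm4}(ii) follows the use of expanders by Colbois and Girouard \cite{CG}.

\section{Amenable graphs and harmonic maps}

All Hilbert spaces are real. For a finite set $W\subset V$ and a map $f$ from $V$ to a Hilbert space, we write
\[
\En_W(f)=\sum_{\{x,y\}\in E,\ \{x,y\}\cap W\ne\emptyset}\|f(x)-f(y)\|^2 .
\]
For a subgraph $H$, $\En_H(f)$ is the same sum taken over the edges of $H$. Note that $0<\lambda_\Gamma\le2d$, and that $\lambda_\Gamma(t)\ge2$ for $t\le2$, as a single edge shows.

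In this section $\Gamma$ is transitive and amenable, and $\triangle$ acts on $\ell^2(V)$. By amenability, $0$ belongs to its spectrum. Since $\Gamma$ is infinite and connected, $0$ is not an eigenvalue. For $\varepsilon>0$, let $P_\varepsilon\neq0$ be the spectral projection on $[0,\varepsilon]$, and let $F_\varepsilon(x)=P_\varepsilon\mathbf 1_x$. The operators $\triangle$ and $P_\varepsilon$ commute with the automorphisms of $\Gamma$. Hence the numbers
\[
N(\varepsilon)=\langle P_\varepsilon\mathbf 1_x,\mathbf 1_x\rangle=\|F_\varepsilon(x)\|^2,\qquad q(\varepsilon)=2\langle\triangle P_\varepsilon\mathbf 1_x,\mathbf 1_x\rangle
\]
do not depend on $x$, and they satisfy $0<q(\varepsilon)\le2\varepsilon N(\varepsilon)$. Expanding the squares and using $\triangle F_\varepsilon(x)=P_\varepsilon\triangle\mathbf 1_x$, we find
\begin{equation}\label{spec}
\sum_{y\sim x}\|F_\varepsilon(x)-F_\varepsilon(y)\|^2=q(\varepsilon),\qquad \|\triangle F_\varepsilon(x)\|^2\le\frac\varepsilon2\,q(\varepsilon).
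\end{equation}

\begin{lemma}\label{kroger}
If $t\ge2/N(\varepsilon)$, then $\lambda_\Gamma(t)\le2\varepsilon$. In particular, an amenable transitive graph does not contain expanders.
\end{lemma}

\begin{proof}
Let $X=F_\varepsilon/\sqrt{N(\varepsilon)}$, and let $H$ be a finite subgraph with $|H|\ge2/N(\varepsilon)$. We have $\|\sum_{x\in H}X(x)\|^2=\|P_\varepsilon\mathbf 1_H\|^2/N(\varepsilon)\le|H|/N(\varepsilon)$. If $\bar X$ is the mean of $X$ on $H$, it follows that
\[
\sum_{x\in H}\|X(x)-\bar X\|^2\ge|H|-\frac1{N(\varepsilon)}\ge\frac{|H|}2 .
\]
By (\ref{spec}), $\En_H(X)\le\varepsilon|H|$. Hence $\lambda_1(H)\le2\varepsilon$.
\end{proof}

The next lemma is known \cite{Mo,KoS,LP}. We include the short proof of the form that we need.

\begin{lemma}\label{harm}
There are a Hilbert space $\mathcal H$ and a map $F:V\to\mathcal H$ such that, for all $x\in V$,
\[
\triangle F(x)=0\qquad\text{and}\qquad\sum_{y\sim x}\|F(x)-F(y)\|^2=1 .
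\]
\end{lemma}

\begin{proof}
Fix $o\in V$. The maps $(F_\varepsilon-F_\varepsilon(o))/\sqrt{q(\varepsilon)}$ are $1$-Lipschitz and vanish at $o$. Their Gram kernels on $V\times V$ therefore converge pointwise along a sequence $\varepsilon\to0$. The limit is positive semidefinite, so it is the Gram kernel of a map $F$ into a Hilbert space. Each relation in (\ref{spec}) involves finitely many values of the kernel and passes to the limit.
\end{proof}

We fix such a map $F$. It is $1$-Lipschitz. The following estimate is the key to the amenable case.

\begin{lemma}\label{linear}
For every finite $W\subset V$, every $z\in\mathcal H$ and every $\rho\ge1$,
\[
|\{x\in W:\|F(x)-z\|\le\rho\}|\le23\,\rho\,|\partial W| .
\]
\end{lemma}

\begin{proof}
The function $\varphi(u)=(\rho^2+\|u-z\|^2)^{1/2}$ is convex and $1$-Lipschitz on $\mathcal H$. Its Hessian is at least $\rho^2\varphi^{-3}$ times the identity, hence at least $(5\sqrt5\rho)^{-1}$ times the identity on the ball of radius $2\rho$ about $z$. Put
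\[
L(x)=\sum_{y\sim x}\big(\varphi(F(y))-\varphi(F(x))\big).
\]
We expand $\varphi$ at $F(x)$. The first order terms cancel because $\triangle F(x)=0$. Thus $L(x)\ge0$ for every $x$, and $L(x)\ge(10\sqrt5\rho)^{-1}\ge(23\rho)^{-1}$ when $\|F(x)-z\|\le\rho$. In $\sum_{x\in W}L(x)$ the edges inside $W$ cancel, and each edge of $\partial W$ contributes at most $1$.
\end{proof}

\section{Isoperimetric upper bounds for $\sigma_k$ in transitive graphs}

We use the variational characterization
\begin{equation}\label{minmax}
\sigma_k(\Gamma',B)=\min_{\mathcal L}\ \max_{0\ne v\in\mathcal L}\ \frac{\En_{\Gamma'}(v)}{\sum_{x\in B}v(x)^2},
\end{equation}
where $\mathcal L$ runs over the $(k+1)$-dimensional subspaces of $\R^{V'}$ on which the denominator is positive definite. Functions supported on $B$ show that $\sigma_k\le d$. From now on $\Gamma$ is any transitive graph, and $C$ denotes constants depending only on $\Gamma$, which may change from line to line. An integral $\int_a^{a'}$ is understood to be zero if $a'\le a$.

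\subsection{Construction of test functions}

We fix a finite set $W\subset V$. A measure $\nu$ on $V$ is \emph{admissible} if it has finite support and $\nu(\{x\})\le1$ for all $x$. We write $m=\nu(V)$. A function $f:V\to[0,1]$ \emph{splits} $\nu$ if
\[
\nu(\{f=0\})\ge m/64\qquad\text{and}\qquad\nu(\{f=1\})\ge m/64 .
\]
We first show that every admissible measure can be split at a small cost in energy, and then we iterate.

\begin{lemma}\label{gauss}
Let $\nu$ be admissible and non-zero, and let $X$ map $V$ to the unit sphere of a Hilbert space. Suppose that the pairs $(x,y)$ with $\|X(x)-X(y)\|\ge1/4$ have $\nu\otimes\nu$-measure at least $m^2/4$. Then $\nu$ is split by a function $f$ with $\En_W(f)\le2^{13}\En_W(X)$.
\end{lemma}

\begin{proof}
Let $g$ be a standard Gaussian vector in the span of $X(\bar W\cup\supp\nu)$, and put $u=\langle g,X\rangle$. The expectation of $\En_W(u)$ is $\En_W(X)$. Let $\alpha$ be the $\nu\otimes\nu$-proportion of pairs with $|u(x)-u(y)|\ge1/8$. A standard normal variable has absolute value at least $1/2$ with probability greater than $1/2$, so $\alpha$ has expectation at least $1/8$. Hence $\alpha\ge1/16$ with probability at least $1/16$. By Markov's inequality, we can choose $g$ such that $\alpha\ge1/16$ and $\En_W(u)\le32\,\En_W(X)$.

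Let $\mu$ be a median of $u$ for $\nu$. Each pair counted by $\alpha$ has a member in $\{|u-\mu|\ge1/16\}$, so this set has measure at least $m/32$. After changing signs if necessary, $\nu(\{u\ge\mu+1/16\})\ge m/64$. We take $f=\min(1,16(u-\mu)_+)$.
\end{proof}

We will twice use the following form of the IMS localization formula. Suppose that one coordinate $R:V\to[0,1]$ of a vector-valued map is replaced by the two coordinates
\begin{equation}\label{ims}
R\sin\frac{\pi\psi}2,\qquad R\cos\frac{\pi\psi}2,
\end{equation}
where $\psi:V\to[0,1]$. The norm of the map is unchanged. The squared distance between the images of $x$ and $y$ increases by
\begin{equation}\label{ims2}
2R(x)R(y)\Big(1-\cos\frac{\pi(\psi(x)-\psi(y))}2\Big)\le\frac{\pi^2}4R(x)R(y)(\psi(x)-\psi(y))^2 .
\end{equation}

\begin{lemma}\label{peel}
Let $\nu$ be admissible with $m\ge2$. Let $\psi_0:V\to[0,1]$ satisfy $\nu(\{\psi_0>0\})\le m/2$, and put $U=\{x\in\bar W:\psi_0(x)<1\}$. Then $\nu$ is split by a function $f$ with
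\[
\En_W(f)\le C\Big(\En_W(\psi_0)+\int_{m/4}^{|U|}\lambda_\Gamma(t)\,dt\Big).
\]
\end{lemma}

\begin{proof}
We define sets $U=U_1\supsetneq U_2\supsetneq\dots\supsetneq U_T$, stopping as soon as $|U_T|\le m/2$. Suppose that $|U_i|>m/2$, and let $H_i$ be the subgraph induced on $U_i$. It has at least two vertices. Let $u$ be an eigenfunction for $\lambda_1(H_i)$ that is orthogonal to the constants. We choose its sign so that $\nu(\{u>0\})\le m/2$. Then $u_+\ne0$ and
\[
\En_{H_i}(u_+)\le\langle\triangle_{H_i} u,u_+\rangle=\lambda_1(H_i)\sum u_+^2 .
\]
For $j\in\Z$, let $\phi_j=\min(1,(2^{-j}u-1)_+)$ and $S_j=\{\phi_j=1\}=\{u\ge2^{j+1}\}$. The functions $2^j\phi_j$ are non-decreasing functions of $u$, and their sum is $u_+$. Therefore
\[
\sum_j4^j\En_{H_i}(\phi_j)\le\En_{H_i}(u_+),\qquad\text{while}\qquad\sum_j4^j|S_j|\ge\frac1{16}\sum u_+^2 .
\]
So there is $j$ with $S_j\ne\emptyset$ and $\En_{H_i}(\phi_j)\le16\lambda_1(H_i)|S_j|$. Let $\psi_i$ be this $\phi_j$, extended by zero, and let $U_{i+1}=U_i\setminus S_j$. Since $\lambda_\Gamma$ is non-increasing,
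\[
\En_{H_i}(\psi_i)\le16\lambda_\Gamma(|U_i|)\,(|U_i|-|U_{i+1}|)\le32\int_{\max(|U_{i+1}|,|U_i|/2)}^{|U_i|}\lambda_\Gamma(t)\,dt .
\]
These intervals of integration do not overlap, and they lie in $[m/4,|U|]$.

On $\bar W$ we put $R_0=1$ and, for $0\le i<T$,
\[
X_i=R_i\sin\frac{\pi\psi_i}2,\qquad R_{i+1}=R_i\cos\frac{\pi\psi_i}2 .
\]
For $i\ge1$, the function $R_i$ vanishes outside $U_i$. The map $X=(X_0,\dots,X_{T-1},R_T)$ takes values in the unit sphere, and (\ref{ims2}) gives
\[
\En_W(X)\le\frac{\pi^2}4\Big(\En_W(\psi_0)+\sum_{1\le i<T}\En_{H_i}(\psi_i)\Big)\le C\Big(\En_W(\psi_0)+\int_{m/4}^{|U|}\lambda_\Gamma(t)\,dt\Big).
\]
We extend $X$ to $V$ by sending each vertex outside $\bar W$ to its own new orthonormal basis vector. This does not change $\En_W(X)$.

Every coordinate of $X$ is non-negative and is supported on a set of measure at most $m/2$. For $R_T$ and for the new coordinates, this follows from admissibility. The Cauchy--Schwarz inequality, applied to each coordinate, gives
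\[
\iint\langle X(x),X(y)\rangle\,d\nu(x)\,d\nu(y)=\Big\|\int X\,d\nu\Big\|^2\le\frac{m^2}2 .
\]
Hence at least one third of the pairs satisfy $\langle X(x),X(y)\rangle<3/4$, and Lemma \ref{gauss} applies.
\end{proof}

In the next lemma, the volume of $W$ is replaced by the size of its boundary.

\begin{lemma}\label{split}
There exists $C_0=C_0(\Gamma)\geq1$ such that, for every $r\ge1$, every admissible measure $\nu$ with $m\ge2$ is split by a function $f$ with
\[
\En_W(f)\le C\Big(\frac{|\partial W|}r+\int_{m/4}^{C_0r|\partial W|}\lambda_\Gamma(t)\,dt\Big).
\]
\end{lemma}

\begin{proof}
If $\Gamma$ is non-amenable, then $|\bar W|\le C_0|\partial W|$, and we apply Lemma \ref{peel} with $\psi_0=0$.

Suppose that $\Gamma$ is amenable. Let $\rho$ be the smallest number in $[r,\infty)$ for which some $z\in F(\supp\nu)$ satisfies $\nu(\{\|F-z\|\le\rho\})\ge m/2$. We fix such a point $z$.

\emph{Case 1: $\rho=r$.} Let $\psi_0=\min(1,(\|F-z\|/r-1)_+)$. Then $\nu(\{\psi_0>0\})\le m/2$. If an edge contributes to $\En_W(\psi_0)$, it has an endpoint $x\in W$ with $\|F(x)-z\|\le3r$. The edges at such a vertex contribute at most $r^{-2}$ in total. Lemma \ref{linear} gives
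\[
\En_W(\psi_0)\le\frac{69|\partial W|}r,\qquad|\{x\in\bar W:\psi_0(x)<1\}|\le46r|\partial W|+|\delta W|\le47r|\partial W| .
\]
We conclude by Lemma \ref{peel}, with $C_0=47$.

\emph{Case 2: $\rho>r$.} Since $\rho$ is minimal and $\supp\nu$ is finite, every $x\in\supp\nu$ satisfies $\nu(\{\|F-F(x)\|<\rho\})<m/2$. So the pairs $(x,y)$ with
\begin{equation}\label{pairs}
\|F(x)-z\|\le\rho\qquad\text{and}\qquad t:=\|F(x)-F(y)\|\ge\rho
\end{equation}
have measure at least $m^2/4$. Put $a(x)=(\rho,F(x)-z)\in\R\oplus\mathcal H$ and $X=a/\|a\|$. For a pair as in (\ref{pairs}), the triangle with vertices $0,a(x),a(y)$ has base $t$ and height at least $\rho$. If $\theta$ is its angle at $0$, then
\[
\|X(x)-X(y)\|\ge\sin\theta\ge\frac{\rho t}{\|a(x)\|\|a(y)\|}\ge\frac{\rho t}{\sqrt2\rho(\sqrt2\rho+t)}\ge\frac1{2+\sqrt2}>\frac14 .
\]
On the other hand, $\|X(x)-X(y)\|\le2\|F(x)-F(y)\|/\|a(x)\|$ for all $x,y$. We group the vertices $x\in W$ according to the integer $j\ge0$ with $2^j\rho\le\|a(x)\|<2^{j+1}\rho$. Lemma \ref{linear} gives
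\[
\En_W(X)\le4\sum_{x\in W}\frac1{\|a(x)\|^2}\le4\sum_{j\ge0}\frac{23\cdot2^{j+1}\rho|\partial W|}{4^j\rho^2}\le\frac{368|\partial W|}r .
\]
We conclude by Lemma \ref{gauss}.
\end{proof}

\begin{prop}\label{many}
Let $k\ge1$ and $r\ge1$, and let $\nu$ be admissible with $m\ge8k$. Let $J$ be either of the two numbers
\[
\int_{m/(16k)}^{|\bar W|}\lambda_\Gamma(t)\,dt,\qquad\frac{|\partial W|}r+\int_{m/(16k)}^{C_0r|\partial W|}\lambda_\Gamma(t)\,dt .
\]
Then there are $p\ge2k$ functions $X_1,\dots,X_p:V\to[0,1]$ such that
\[
\sum_iX_i^2=1,\qquad\nu(\{X_i=1\})\ge\frac m{256k},\qquad\sum_i\En_W(X_i)\le CkJ .
\]
\end{prop}

\begin{proof}
Put $\tau=m/(4k)\ge2$. We build a binary tree of sets $A$, each with a function $X_A:V\to[0,1]$ that equals $1$ on $A$. The root is $\supp\nu$, with the constant function $1$. A set $A$ is a leaf if $\nu(A)\le\tau$.

Suppose that $\nu(A)>\tau$. By Lemma \ref{peel} with $\psi_0=0$, or by Lemma \ref{split}, the restriction of $\nu$ to $A$ is split by a function $f$ with $\En_W(f)\le CJ$. Put
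\[
\ell=\ell_A=\big\lceil768\sqrt{\nu(A)/\tau}\,\big\rceil,\qquad f_i=\min(1,(\ell f-i)_+)\quad(0\le i<\ell).
\]
The sets $\{0<f_i<1\}$ are disjoint, and $\sum_i\En_W(f_i)\le\ell^2\En_W(f)$. Hence one of these functions, which we call $\psi$, satisfies
\begin{equation}\label{layer}
\nu(A\cap\{0<\psi<1\})\le3\nu(A)/\ell_A,\qquad\En_W(\psi)\le3\ell_A\En_W(f).
\end{equation}
The children of $A$ are $A\cap\{\psi=1\}$ and $A\cap\{\psi=0\}$. Their functions are given by (\ref{ims}) with $R=X_A$. Since they contain $A\cap\{f=1\}$ and $A\cap\{f=0\}$ respectively, each has measure between $\nu(A)/64$ and $63\nu(A)/64$. So the tree is finite, and every leaf has measure between $\tau/64$ and $\tau$.

Let $\sum'$ denote a sum over the sets that are not leaves. Those containing a given vertex form a chain. Along this chain the measures exceed $\tau$ and decrease by a factor of at most $63/64$ at each step. As $1-\sqrt{63/64}\ge1/128$, we obtain
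\begin{equation}\label{tree}
{\sum_A}'\sqrt{\nu(A)/\tau}=\sum_x\nu(\{x\}){\sum_{A\ni x}}'\frac1{\sqrt{\tau\nu(A)}}\le\frac{128m}\tau=512k .
\end{equation}
By (\ref{layer}) and (\ref{tree}), the total measure discarded in the construction is at most
\[
{\sum_A}'\frac{3\nu(A)}{\ell_A}\le\frac\tau{256}{\sum_A}'\sqrt{\nu(A)/\tau}\le\frac m2 .
\]
Thus there are at least $m/(2\tau)=2k$ leaves. Let $X_1,\dots,X_p$ be their functions. The squares sum to $1$, and (\ref{ims2}), (\ref{layer}) and (\ref{tree}) give $\sum_i\En_W(X_i)\le CJ\sum'_A\ell_A\le CkJ$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

We first explain how Proposition \ref{many} is used. For $a\in\R^p$, let $v_a=\sum_ia_iX_i$. Where $X_i=1$, the other functions vanish. Hence $\int v_a^2\,d\nu\ge m|a|^2/(256k)$. Let $\mathcal Q$ be any non-negative quadratic form on functions. The form $a\mapsto\mathcal Q(v_a)$ has trace $\sum_i\mathcal Q(X_i)$, and its $(k+1)$-th smallest eigenvalue is at most this trace divided by $p-k\ge k$. So there is a $(k+1)$-dimensional space of functions $v$ on which $\int v^2d\nu$ is positive definite and
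\begin{equation}\label{trace}
\mathcal Q(v)\le\frac{256}m\Big(\sum_i\mathcal Q(X_i)\Big)\int v^2\,d\nu .
\end{equation}
We also note that, since $\lambda_\Gamma$ is non-increasing,
\begin{equation}\label{scale}
\int_a^{\kappa a'}\lambda_\Gamma(t)\,dt\le\kappa\int_{a/\kappa}^{a'}\lambda_\Gamma(t)\,dt\qquad(\kappa\ge1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $b$ be the number of boundary vertices. Suppose first that $b<8k$. If $C\ge16$, the integrals in (i) and (ii) are at least $\int_{1/2}^2\lambda_\Gamma\ge3$. Both integral bounds then follow from $\sigma_k\le d$ when $C$ is large.

Now suppose that $b\ge8k$, and let $\nu$ be the counting measure on the boundary. We apply (\ref{trace}) with $\mathcal Q=\En_W$, and then (\ref{minmax}). For (i), we take $W=V'$ and the first value of $J$. Since $\En_{\Gamma'}\le\En_W$, we get $\sigma_k\le CkJ/b$. We conclude by $|\bar W|\le(d+1)|V'|$ and (\ref{scale}). For (ii), we take $W=\Omega$ and the second value of $J$. Again $\sigma_k\le CkJ/b$, and we conclude by $|\partial\Omega|\le db$ and (\ref{scale}).

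For the last claim of (ii), put $\lambda=\lambda_\Gamma(b/(Ck))\le2d$. The integral bound gives $\sigma_k\le Ck(1/r+r\lambda)$, and we choose $r=\max(1,\lambda^{-1/2})$. Finally, if $\Gamma$ is non-amenable, then $|\bar\Omega|\le Cb$, and (iii) follows from (i).
\end{proof}

\begin{remark}
For polynomial growth of order $D$, one has $\lambda_\Gamma(t)\le Ct^{-2/D}$ by \cite[Theorem 7]{HMT1}. When $D\ge3$, part (i), part (ii) with $r=b^{1/(D-1)}$, and Corollary \ref{cor1} recover Theorem 1 and Corollaries 1 and 2 of \cite{Pe}, respectively.
\end{remark}

\begin{remark}
The proofs of (i) and (iii) use only that the degrees are bounded. A graph of bounded degree that is roughly isometric to the hyperbolic plane is non-amenable, and it satisfies $\lambda_\Gamma(t)\le C/t$ by \cite[Theorem 12]{HMT1}. Part (i) then gives $\sigma_k(\Omega)\le Ck\log(2k)/|\delta\Omega|$. For host graphs of bounded degree, this answers the question of \cite{T2} on whether the bound $Ck^2/|\delta\Omega|$ extends beyond triangle tilings.
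\end{remark}

\subsection{Proof of Theorem \ref{thm3}}

\begin{proof}
We translate the map $F$ of Lemma \ref{harm} so that it has mean zero on $\delta\Omega$. Applying the variational characterization to each coordinate gives
\[
\sigma_1(\Omega)\sum_{y\in\delta\Omega}\|F(y)\|^2\le\En_\Omega(F).
\]
For $y\in\delta\Omega$, put $\xi(y)=\sum_{x\in\Omega,\,x\sim y}(F(y)-F(x))$. Since $F$ is harmonic, summation by parts gives $\En_\Omega(F)=\sum_{y\in\delta\Omega}\langle\xi(y),F(y)\rangle$. By the Cauchy--Schwarz inequality,
\[
\sigma_1(\Omega)\,\En_\Omega(F)\le\sum_{y\in\delta\Omega}\|\xi(y)\|^2 .
\]
The normalization of $F$ implies $\En_\Omega(F)\ge|\Omega|/2$.

Suppose that $y\in\delta\Omega$ has $j$ neighbours in $\Omega$, and let $a$ be the sum of $\|F(y)-F(x)\|^2$ over these neighbours. Then $\|\xi(y)\|^2\le ja$. Since $\triangle F(y)=0$, we can also compute $\xi(y)$ from the other $d-j$ neighbours, and this gives $\|\xi(y)\|^2\le(d-j)(1-a)$. We multiply the first inequality by $d-j$ and the second by $j$, and add them:
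\[
\|\xi(y)\|^2\le\frac{j(d-j)}d\le j\Big(1-\frac1d\Big).
\]
The sum of the numbers $j$ over $\delta\Omega$ is $|\partial\Omega|$. This proves the inequality. Example \ref{sharp} shows that it is optimal.
\end{proof}

\begin{exe}\label{sharp}
Let $q=d-1$. On $\Z\times\Z/q$, join $(2i,a)$ to $(2i+1,a)$, and join $(2i-1,a)$ to $(2i,a')$, for all $i,a,a'$. This is a Cayley graph of degree $d$ of the product of the infinite dihedral group with $\Z/q$. The set $\Omega_n=\{1,\dots,2n\}\times\Z/q$ satisfies $|\partial\Omega_n|/|\Omega_n|=1/n$.

The Steklov problem decomposes into functions that are constant on each layer $\{i\}\times\Z/q$ and functions with mean zero on each layer. On the latter, the Rayleigh quotient is at least $1/2$, because
\[
\En_{\Omega_n}(v)\ge\sum_a\big((v(0,a)-v(1,a))^2+q\,v(1,a)^2\big)+\text{the same sum at the other end}.
\]
On the former, the non-zero eigenvalue is $2/(qR)$, where $R=(n+1)/q+n/q^2$ is the resistance between the two boundary layers. Hence, for $n\ge3$,
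\[
\sigma_1(\Omega_n)=\frac2{n+1+n/q}\sim2\Big(1-\frac1d\Big)\frac1n .
\]
\end{exe}

\subsection{Application to subgraphs}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $H$ be a finite connected subgraph with $|H|\geq 2$, and let $\Omega$ be its vertex set. Let $v$ be a function on $\bar\Omega$ with mean $c$ on $\Omega$. For each $y\in\delta\Omega$, choose a neighbour $x_y\in\Omega$. Since $\lambda_1(H)\le2d$,
\[
\sum_{y\in\delta\Omega}(v(y)-c)^2\le2\sum_{y\in\delta\Omega}(v(y)-v(x_y))^2+2d\sum_{x\in\Omega}(v(x)-c)^2\le\frac{4d}{\lambda_1(H)}\En_\Omega(v).
\]
Thus $\sigma_1(\Omega)\ge\lambda_1(H)/(4d)$, which proves the lower bound.

Now let $\Omega$ be any finite connected set with $|\Omega|\ge n$. We have
\[
\sigma_1(\Omega)\le C\frac{|\delta\Omega|}{|\Omega|}\qquad\text{and}\qquad\sigma_1(\Omega)\le\frac C{|\delta\Omega|}\int_0^{|\Omega|}\lambda_\Gamma(t)\,dt .
\]
The first inequality follows from Theorem \ref{thm3} if $\Gamma$ is amenable, and from $\sigma_1\le d$ otherwise. The second follows from Theorem \ref{thm2}(i) and (\ref{scale}). We multiply them and use that the average of $\lambda_\Gamma$ over $[0,t]$ is non-increasing in $t$. If $\Gamma$ is non-amenable, then $|\delta\Omega|\ge n/C$, and the last claim follows from Theorem \ref{thm2}(iii).
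\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The function $\lambda_\Gamma$ is bounded and non-increasing, so it tends to zero if and only if its averages over $[0,n]$ do. Hence (a) and (b) are equivalent by Corollary \ref{cor1}. Theorem \ref{thm2}(ii) shows that (a) implies (c). If (a) fails, Corollary \ref{cor1} gives sets $\Omega_j$ with $|\Omega_j|\to\infty$ and $\inf_j\sigma_1(\Omega_j)>0$. By Lemma \ref{kroger}, $\Gamma$ is then non-amenable. So $|\delta\Omega_j|\to\infty$, and (c) fails.
\end{proof}

\begin{exe}\label{lamp}
Consider the pairs $(t,\omega)$, where $t\in\Z$ and $\omega:\Z\to\Z/2$ has finite support. Join $(t-1,\omega)$ to $(t,\omega')$ when $\omega$ and $\omega'$ agree outside $t$. This is a Cayley graph of the lamplighter group. The set
\[
\Omega_n=\{(t,\omega):0\le t\le n,\ \supp\omega\subset\{1,\dots,n\}\}
\]
is connected and has $(n+1)2^n$ vertices. We show that $\sigma_1(\Omega_n)\ge1/(4n)$.

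Let $v$ be a function on $\bar\Omega_n$. For $0\le t\le n$, expand $v(t,\cdot)$ in the orthonormal basis of normalized characters of $(\Z/2)^n$, with coefficients $a_t^I$ indexed by $I\subset\{1,\dots,n\}$. After adding a constant to $v$, we may assume that $a_0^\emptyset=0$. The edges between the levels $t-1$ and $t$ carry the energy
\[
2\sum_{I\not\ni t}(a^I_{t-1}-a^I_t)^2+2\sum_{I\ni t}\big((a^I_{t-1})^2+(a_t^I)^2\big).
\]
For $I\neq\emptyset$, we write $a_0^I$ as a telescoping sum up to level $\min I-1$, and $a_n^I$ as a telescoping sum down to level $\max I$. For $I=\emptyset$, we telescope from $n$ to $0$. By the Cauchy--Schwarz inequality, the sum of $v^2$ over the levels $0$ and $n$ is at most $n$ times the energy inside $\Omega_n$. Each boundary vertex is attached to one vertex of these levels, and each such vertex to two boundary vertices. Hence $\sum_{\delta\Omega_n}v^2\le4n\,\En_{\Omega_n}(v)$, as claimed.
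\end{exe}

\begin{proof}[Proof of Corollary \ref{cor2}]
The $L^2$-Poincar\'e profile of $\Gamma$ is, up to constants,
\[
\Lambda(n)=\max\{|H|\lambda_1(H)^{1/2}:H\subset\Gamma,\ 2\le|H|\le n\}.
\]
In all the cases considered, it is known that $\Lambda(n)\asymp n\psi(n)$. In (i) and (ii), $\psi(n)=1/\log n$ by \cite[Section 1]{HMT2}. In (iii), \cite[Theorem 12]{HMT1} gives $\psi(n)=n^{-1/2}$, $(n^{-1}\log n)^{1/2}$ and $n^{-1/Q}$ for $Q=1$, $Q=2$ and $Q>2$ respectively.

The upper bound on $\Lambda$ gives $\lambda_\Gamma(n)\le C\psi(n)^2$. A subgraph $H$ realizing $\Lambda(n)$ has $\lambda_1(H)\ge\psi(n)^2/C$. It also has $|H|\ge n/C$, because $n\psi(n)\le C|H|\psi(|H|)$. Hence $\lambda_\Gamma(n)\asymp\psi(n)^2$. The groups in (ii) and (iii) are non-amenable, so these two parts follow from Corollary \ref{cor1}. Part (i) follows from Corollary \ref{cor1}, Theorem \ref{thm2}(ii) and Example \ref{lamp}.
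\end{proof}

\subsection{Application to Riemannian coverings}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $n=\dim M$. In this proof $|\cdot|$ also denotes volume and area, and the constants depend only on the covering.

Cover the closed base manifold by finitely many small open balls whose boundaries are in general position, and call their lifts to $M$ \emph{cells}. Every finite union of cells is an open set with Lipschitz boundary. Let $K$ be a connected finite union of cells whose translates cover $M$. Choose a smooth compactly supported function $\zeta:M\to[0,1]$ equal to $1$ on $K$, and put $\zeta_g=\zeta\circ g^{-1}$. The set
\[
S=\{g\in G\setminus\{e\}:\supp\zeta_g\cap\supp\zeta\ne\emptyset\}
\]
is finite and symmetric, and it generates $G$. Let $\Gamma$ be the associated Cayley graph, with $g\sim gs$ for $s\in S$, and let $d=|S|$. Let $K'$ be a connected finite union of cells containing $K$ and all $sK$ with $s\in S$. The relative isoperimetric inequality holds in $K$, and likewise in $K'$:
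\begin{equation}\label{reliso}
\min(|\Omega\cap K|,|K\setminus\Omega|)^{(n-1)/n}\le C|\partial\Omega\cap K| .
\end{equation}

\emph{Proof of (i).} For a bounded Lipschitz domain $\Omega$, we put
\[
w(g)=|\Omega\cap gK|,\qquad\beta(g)=\min(1,|\partial\Omega\cap gK|),\qquad P=\sum_{g\in G}\beta(g).
\]
For $0<\eta\le|K|/2$, let $W=\{g:w(g)>\eta\}$. We claim that
\begin{equation}\label{thick}
\sum_{g\notin W}w(g)\le C\eta^{1/n}P\qquad\text{and}\qquad|\partial W|\le CP/\eta .
\end{equation}
If $g\notin W$, then (\ref{reliso}) and $w(g)\le|K|$ give $w(g)^{(n-1)/n}\le C\beta(g)$. This proves the first inequality. If $g\in W$ has a neighbour outside $W$, then $\Omega$ and its complement both occupy volume at least $\eta$ in $gK'$. So $|\partial\Omega\cap gK'|\ge\eta/C$. The set $K'$ is covered by finitely many translates $hK$, and the sum of $\beta(gh)$ over these $h$ is at least $\eta/C$. Summing over $g$ proves the second inequality.

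Next, $P\to\infty$ as $|\Omega|\to\infty$. Indeed, $G$ has at least quadratic growth by Gromov's theorem \cite{Gr}, so $|W|\le C|\partial W|^2$ by the isoperimetric inequality of Coulhon and Saloff-Coste \cite{CS}. Taking $\eta=|K|/2$ in (\ref{thick}), we get $|\Omega|\le\sum_gw(g)\le C(P^2+P)$.

Since $\Gamma$ can be coloured with $d+1$ colours, there is a set $Z\subset G$ without adjacent vertices such that the admissible measure $\nu=\beta\mathbf 1_Z$ has mass $m\ge P/(d+1)$. For $v:G\to\R$, we define the smooth function
\[
Tv=\sum_{g\in Z}v(g)\zeta_g+\Big(1-\sum_{g\in Z}\zeta_g\Big)\frac{\sum_{h\in G}v(h)\zeta_h}{\sum_{h\in G}\zeta_h}.
\]
For $g\in Z$, the sets $gK$ are disjoint and $Tv=v(g)$ on $gK$. For every $g\in G$, the restriction of $Tv$ to $gK$ depends only on the values of $v$ at $g$ and its neighbours. Also $T1=1$. Therefore
\[
\int_{\partial\Omega}(Tv)^2\ge\int v^2\,d\nu,\qquad\mathcal Q(v):=\int_\Omega|\nabla Tv|^2\le C\sum_gw(g)\sum_{h\sim g}(v(g)-v(h))^2 .
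\]

Fix $k$, $\eta$ and $r$, and suppose that $|\Omega|$ is large enough that $m\ge8k$. Let $X_i$ be given by Proposition \ref{many} with the second value of $J$. Since $\sum_i(X_i(g)-X_i(h))^2\le2$, we have by (\ref{thick})
\[
\sum_i\mathcal Q(X_i)\le C\sum_i\En_W(X_i)+C\sum_{g\notin W}w(g)\le\frac{CkP}\eta\Big(\frac1r+r\lambda_\Gamma\Big(\frac m{16k}\Big)\Big)+C\eta^{1/n}P .
\]
By (\ref{trace}) and the min-max principle on $\Omega$,
\[
\sigma_k(\Omega)\le\frac{Ck}\eta\Big(\frac1r+r\lambda_\Gamma\Big(\frac m{16k}\Big)\Big)+C\eta^{1/n}.
\]
We let $|\Omega|\to\infty$, so that $m\to\infty$ and the term containing $\lambda_\Gamma$ tends to zero. We then let $r\to\infty$, and finally $\eta\to0$.

\emph{Proof of (ii).} Let $H_j$ be finite subgraphs of $\Gamma$ with $|H_j|\to\infty$ and $\inf_j\lambda_1(H_j)>0$. Put $\Omega_j=\bigcup_{g\in H_j}gK'$. If $g\sim h$, then $gK'\cap hK'$ contains $gK$. So $\Omega_j$ is a connected Lipschitz domain. Its volume tends to infinity, because the translates of $K'$ have bounded overlap.

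Let $u$ be smooth on $\overline{\Omega_j}$. Let $c_g$ be its mean on $gK'$, and let $c$ be the mean of the numbers $c_g$ over $H_j$. The trace and Poincar\'e inequalities in $K'$ give
\[
\int_{g\partial K'}(u-c_g)^2\le C\int_{gK'}|\nabla u|^2,\qquad(c_g-c_h)^2\le C\int_{gK'\cup hK'}|\nabla u|^2\quad(g\sim h).
\]
Since $\partial\Omega_j\subset\bigcup_{g\in H_j}g\partial K'$, we obtain
\[
\int_{\partial\Omega_j}(u-c)^2\le C\sum_{g\in H_j}\Big(\int_{gK'}|\nabla u|^2+(c_g-c)^2\Big)\le C\Big(1+\frac1{\lambda_1(H_j)}\Big)\int_{\Omega_j}|\nabla u|^2 .
\]
Hence $\inf_j\sigma_1(\Omega_j)>0$.
\end{proof}

\begin{remark}
Both cases of Theorem \ref{thm4} occur, since every finitely generated group is the deck group of a normal covering of a closed surface.
\end{remark}

\end{document}
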